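\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Fitt}{Fitt}

\begin{document}

\title{A Short Proof of the Strong Desingularization Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed subscheme, with dense regular locus, of a smooth scheme
$W$ over a field of characteristic zero. Bravo and Villamayor proved that $X$
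has an embedded desingularization $W_r\to W$ for which
$\cI(X)\cO_{W_r}=\cL\cdot\cI(X_r)$, where $\cL$ is an exceptional monomial and
$X_r$ is the strict transform. We deduce their theorem, in full, from the
statement of functorial principalization, without entering any resolution
algorithm. The proof principalizes ideals of minors on the smooth strict
transform, and lifts each blowing-up to two blowing-ups of the ambient scheme.
\end{abstract}

\maketitle

\section*{Introduction}

Hironaka proved embedded desingularization and principalization of ideals in
characteristic zero \cite{Hir}. Constructive proofs came later
(cf.\ \cite{Vil}, \cite{BM97}), and Encinas and Villamayor observed that a
subscheme can be desingularized by interrupting the principalization of its
ideal \cite{EV}. These results make the strict transform smooth, but the total
transform may still have embedded components that meet it. Bravo and
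Villamayor showed that such components can be removed \cite{BV}:

\medskip
\noindent{\bf Theorem of Strong Embedded Desingularization.}
{\em Let $W$ be smooth over a field of characteristic zero, and let
$X\subset W$ be a closed subscheme with dense regular locus. Then $X$ has an
embedded desingularization $W_r\to W$, composed of blowing-ups at smooth
centers lying over $\Sing(X)$, such that
$$\cI(X)\cO_{W_r}=\cL\cdot\cI(X_r).$$
Here $X_r$ is the strict transform of $X$, and $\cL$ is a monomial in the
ideals of the exceptional hypersurfaces.}
\medskip

The precise statement is Theorem \ref{main}. The scheme $X$ need not be reduced
or equidimensional.

The proof in \cite{BV} modifies an algorithm of resolution. It follows the
invariants of the algorithm down a flag of locally defined subvarieties of
maximal contact, removes a monomial at each level, and relies on the patching
of these local constructions. W{\l}odarczyk obtains the factorization by
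adapting his simplified algorithm \cite[Theorem 1.0.2]{Wl}. Bierstone and
Milman treat it in the setting of their desingularization invariant
\cite[\S6.2]{BM03}. Their plan is the closest to ours: they first desingularize
$X$, and then turn the weak transform of $\cI(X)$ into the ideal of the strict
transform.

The proof given here uses no maximal contact, coefficient ideals or resolution
invariants, and it needs no patching. It quotes one result, functorial
principalization (Theorem \ref{princ}), and any algorithm that proves this
result will serve. The earlier proofs also rest on principalization. Merely
interrupting it does not give the factorization (see \cite[Example 6.1]{BV}),
and we supply the missing step by one computation in coordinates
(Lemma \ref{double}).

\medskip
{\em Idea of the proof:} Principalize $\cI(X)$ until the strict transform $Y$ of
a component of $X$ appears in a center. At that moment $Y$ is smooth, and the
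transformed ideal $J$ lies in $\cI(Y)$. Let $\Delta_s\subset\cO_Y$ be the ideal
of $s\times s$ minors of the map $J\to\cI(Y)/\cI(Y)^2$. If $e$ is the
codimension of $Y$, then $J=\cI(Y)$ near $Y$ exactly when $\Delta_e=\cO_Y$.
Suppose that $\Delta_s=\cO_Y$, and let $C\subset V(\Delta_{s+1})$ be a center.
Blow up $C$, and then blow up the zero scheme of the transform of $J$ on the
exceptional divisor. The effect on $Y$ is to blow up $C$ and to divide
$\Delta_{s+1}$ by the exceptional equation. A principalization of
$\Delta_{s+1}$ on $Y$ therefore lifts to the ambient scheme and makes
$\Delta_{s+1}$ trivial. After $e$ rounds $\cI(Y)$ splits off as a factor of
$J$, and we pass to the next component.

Several ingredients are borrowed. Interrupting the principalization is the idea
of \cite{EV}. Gaining one parameter of $J$ at a time, and splitting off the
finished components, come from \cite[Section 4]{BV}. The two blowing-ups
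generalize the treatment of a space curve in \cite[Section 2]{BV}. Lowering
Jacobian minors by blowing up goes back to N\'eron's smoothening
\cite[Chapter 3]{BLR}, and Eisenstein computes such minors on a given strong
desingularization \cite[Section 4]{Eis}. What we believe to be new is
Lemma \ref{double} and the resulting reduction to principalization on $Y$.

\medskip
Section \ref{form} states the theorem, and Section \ref{ex} shows the two
blowing-ups in an example. Section \ref{bo} recalls principalization. In
Section \ref{pf} we derive the theorem from Lemma \ref{key}. The ideals of
minors are studied in Section \ref{minors}, and Lemma \ref{key} is proved in
Section \ref{last}.

\section{Formulation of the Main Theorem}\label{form}

All schemes are of finite type over a field $\kk$ of characteristic zero, and
$V(J)$ is the closed subscheme defined by an ideal $J$. By {\em coordinates} at
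a closed point of a smooth scheme we mean a regular system of parameters.
Coordinates define an \'etale map from a neighborhood of the point to affine
space, so the blowing-up of a coordinate subspace has the usual charts.

\begin{definition}
A {\em pair} $(W,E)$ consists of a smooth pure dimensional scheme $W$ and a
finite ordered collection $E$ of smooth hypersurfaces with normal crossings.
Members of $E$ may be empty, and their union is denoted by $|E|$.

A smooth closed subscheme $C\subset W$ is {\em permissible} for $(W,E)$ if at
each closed point of $C$ there are coordinates such that $\cI(C)$ is generated
by some of them, and the members of $E$ through the point are distinct
coordinate hypersurfaces. The {\em transformation} $(W,E)\leftarrow(W_1,E_1)$
with center $C$ is the blowing-up of $C$, where $E_1$ consists of the strict
transforms of the members of $E$, followed by the exceptional divisor.

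A permissible subscheme $Y$ is {\em transversal} to $E$ if none of its
components lies in $|E|$. The coordinates defining $Y$ are then different from
those defining the members of $E$. If $Y$ is also irreducible, intersecting the
members of $E$ with $Y$ gives a pair $(Y,E|_Y)$.
\end{definition}

\begin{theorem}[Bravo--Villamayor]\label{main}
Let $(W_0,\emptyset)$ be a pair, and let $X\subset W_0$ be a closed subscheme
such that $\Reg(X)$ is dense in $X$. There is a sequence of transformations of
pairs
$$(W_0,\emptyset)\longleftarrow\cdots\longleftarrow
(W_r,E_r=\{H_1,\dots,H_r\}),$$
with composite $\Pi:W_r\to W_0$ and exceptional locus $|E_r|$, for which the
strict transform $X_r$ of $X$ has the following properties.
\begin{enumerate}
\item[(i)] $X_r$ is smooth, and $\Pi$ induces an isomorphism
$W_r\setminus|E_r|\cong W_0\setminus\Sing(X)$. In particular it identifies
$X_r\setminus|E_r|$ with $\Reg(X)$.
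\item[(ii)] $X_r$ is transversal to $E_r$.
\item[(iii)] $\cI(X)\cO_{W_r}=\cI(H_1)^{a_1}\cdots\cI(H_r)^{a_r}\cdot\cI(X_r)$
for some integers $a_i\geq0$.
\end{enumerate}
\end{theorem}

By (ii) and (iii), in suitable coordinates at a point of $X_r$ the total
transform is $\langle x_1,\dots,x_e\rangle$ times a monomial in the remaining
coordinates. This is the local form stated in the introduction of \cite{BV}.

\section{An example: one blowing-up versus two}\label{ex}

In $\Aff^3$, with coordinates $u,v,t$, consider
$$J=\langle u,\,t^av\rangle,\qquad Y=V(u,v),\qquad a\geq1.$$
The ideals $J$ and $\cI(Y)$ differ only along $t=0$. The case $a=1$ arises
locally after blowing up the singular point of the curve studied in
\cite[Section 2]{BV}.

Blow up the origin and divide by the exceptional equation. In the chart
$u=tu'$, $v=tv'$, which contains the strict transform of $Y$, we get
$\langle u',t^av'\rangle$. The ideal has not improved. However, its zero scheme
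on the exceptional plane is now a projective line, given in this chart by
$u'=t=0$. Blow up this line and divide again. In the chart $u'=tu''$ we get
$\langle u'',t^{a-1}v'\rangle$.

Thus the matrix expressing the generators of $J$ in terms of those of $\cI(Y)$
changes from $\operatorname{diag}(1,t^a)$ to $\operatorname{diag}(1,t^{a-1})$.
Lemma \ref{double} says that the same thing happens in general.

\section{Basic objects}\label{bo}

We need only the basic objects $(W,(J,b),E)$ of \cite{BV} with $b=1$, so we
omit $b$ from the notation.

\begin{definition}
A {\em basic object} $(W,J,E)$ is a pair $(W,E)$ together with a coherent ideal
$J\subset\cO_W$ whose stalks are nonzero. A center $C$ is {\em permissible} for
it if $C$ is permissible for $(W,E)$ and $C\subset V(J)$. The {\em transform}
$(W_1,J_1,E_1)$ is then defined by
$$J\cO_{W_1}=\cI(H)\cdot J_1,$$
where $H$ is the exceptional divisor. Centers of codimension one are allowed.
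A {\em resolution} is a finite sequence of such transformations that ends with
the unit ideal.

A sequence of transformations {\em avoids} an open set $U\subset W$ if no
center meets the inverse image of $U$. We then identify $U$ with its inverse
images. The ideal does not change on $U$.
\end{definition}

The following is the only result on resolution that we quote. It is the case of
multiplicity one of the functorial resolution of marked ideals; see
\cite[Theorem 1.3]{BM08} or \cite[Theorem 3.69]{Kol}.

\begin{theorem}[Functorial principalization]\label{princ}
One can assign to every basic object $(W,J,E)$ a resolution with nonempty
centers, compatibly with \'etale morphisms. That is, if $V\to W$ is \'etale,
then the resolution assigned to the pull-back of $(W,J,E)$ is the pull-back of
the resolution assigned to $(W,J,E)$, with the steps whose center becomes empty
deleted.
\end{theorem}

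Functoriality is used only for the following standard fact (cf.\ \cite{EV}).

\begin{lemma}\label{first}
Let $(W,J,E)$ be a basic object, and let $U\subset W\setminus|E|$ be an open
set such that $V(J)\cap U$ is smooth and nonempty. Then some center of the
assigned resolution meets the inverse image of $U$. If $C$ is the first such
center, then $C\cap U$ is a union of connected components of $V(J)\cap U$.
\end{lemma}

\begin{proof}
Such a center exists, since otherwise $J|_U$ would never become the unit ideal.

Consider first the ideal of a linear subspace
$\Lambda=V(x_1,\dots,x_e)\subset\Aff^d$, with all boundary hypersurfaces empty.
The first center assigned to it is a nonempty closed subset of $\Lambda$. By
functoriality it is stable under translation by $\Lambda(\kk)$. As $\kk$ is
infinite, it equals $\Lambda$.

Now let $p\in C\cap U$ be a closed point. On a neighborhood $U'\subset U$ of
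$p$ choose coordinates with $J=\langle x_1,\dots,x_e\rangle$. Functoriality for
$U'\to W$ shows that the first center assigned to $U'$ is $C\cap U'$.
Functoriality for $U'\to\Aff^d$ shows that it is $V(J)\cap U'$. Hence the
closed subset $C\cap U$ of $V(J)\cap U$ is also open.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

The next lemma is proved in Section \ref{last}. Compare \cite[\S6.2]{BM03} for
a statement of the same kind.

\begin{lemma}\label{key}
Let $(W,J,E)$ be a basic object, and let $Y\subset V(J)$ be a smooth
irreducible closed subscheme transversal to $E$. Let $U\subset W$ be an open
set meeting $Y$, such that $J_p=\cI(Y)_p$ for all $p\in Y\cap U$. Then there is
a sequence of transformations
$$(W,J,E)\longleftarrow\cdots\longleftarrow(W_n,J_n,E_n)$$
avoiding $U$, such that the strict transform $Y_n$ of $Y$ is smooth and
transversal to $E_n$, and $J_n=\cI(Y_n)$ in a neighborhood of $Y_n$.
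\end{lemma}

\begin{proposition}\label{rel}
Let $(W,J,E)$ be a basic object, and let $U\subset W\setminus|E|$ be an open
set such that the scheme $V(J)\cap U$ is smooth. Then there is a sequence of
transformations avoiding $U$, ending with $(W_r,J_r,E_r)$, such that the scheme
$V(J_r)$ is smooth and transversal to $E_r$.
\end{proposition}

\begin{proof}
We use induction on the number of connected components of $V(J)\cap U$. If
there are none, a resolution of $(W,J,E)$ avoids $U$ and makes $V(J_r)$ empty.

Otherwise, follow the assigned resolution and stop just before blowing up the
first center $C$ that meets $U$. We keep the notation $(W,J,E)$ for the object
reached. Let $Y$ be a component of $C$ that meets $U$. It is permissible and is
not contained in $|E|$, so it is transversal to $E$. By Lemma \ref{first},
$Y\cap U$ is a connected component of the smooth scheme $V(J)\cap U$. Thus
Lemma \ref{key} applies, and after more transformations avoiding $U$ we may
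assume that $J=\cI(Y)$ near $Y$. Then
$$J=\cI(Y)\cdot K,\qquad V(K)\cap Y=\emptyset,$$
where $K$ is the ideal equal to $J$ off $Y$ and to $\cO_W$ near $Y$.

The scheme $V(K)\cap U$ is smooth and has one component fewer than
$V(J)\cap U$. Apply the inductive hypothesis to $(W,K,E)$. All the resulting
centers lie over $V(K)$, so a neighborhood of $Y$ is untouched. The same centers
therefore define transformations of $(W,J,E)$, with $J_i=\cI(Y)\cdot K_i$ at
every step. At the end $V(J_r)$ is the disjoint union of $Y$ and $V(K_r)$, and
both are smooth and transversal to $E_r$.
\end{proof}

\begin{parrafo}{\bf Proof of Theorem \ref{main}.}
On a component of $W_0$ contained in $X$ we have $\cI(X)=0$, and there is
nothing to do. So assume that $(W_0,\cI(X),\emptyset)$ is a basic object.
Proposition \ref{rel}, with $U=W_0\setminus\Sing(X)$, gives $\Pi:W_r\to W_0$
and a factorization
\begin{equation}\label{fact}
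\cI(X)\cO_{W_r}=\cL\cdot J_r.
\end{equation}
Here $\cL$ is an invertible ideal, trivial off $|E_r|$, and $V(J_r)$ is smooth
and transversal to $E_r$.

On $W_r\setminus|E_r|$ the map $\Pi$ is an open immersion, and there
$\Pi^{-1}(X)$ equals the smooth scheme $V(J_r)$. Hence
$\Pi^{-1}(\Sing(X))\subset|E_r|$. The reverse inclusion holds because the
sequence avoids $U$. Thus $W_r\setminus|E_r|=\Pi^{-1}(U)\cong U$.

The strict transform $X_r$ is the schematic closure of
$\Pi^{-1}(X)\setminus|E_r|=V(J_r)\setminus|E_r|$. Since $V(J_r)$ is reduced and
has no component in $|E_r|$, we get $X_r=V(J_r)$. This proves (i) and (ii), and
shows that $J_r=\cI(X_r)$ in (\ref{fact}).

It remains to write $\cL$ as a monomial. Since $\Reg(X)$ is dense in $X$, the
set $\Sing(X)$ has codimension at least two in $W_0$. So any divisorial
component of a center lies in the exceptional divisors already created. In the
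sequence of pairs, blow up the components of each center one at a time, and
omit the divisorial ones. This changes neither $\Pi$ nor $|E_r|$. Now the $H_i$
are irreducible and are contracted by $\Pi$. Therefore $|E_r|$ is the
exceptional locus, and $\cL$ is a product of powers of the $\cI(H_i)$. \qed
\end{parrafo}

\section{Ideals of minors and their transforms}\label{minors}

In this section $(W,J,E)$ is a basic object, and $Y\subset V(J)$ is a smooth
irreducible closed subscheme of codimension $e$ in $W$, transversal to $E$.

\begin{definition}
Write locally $\cI(Y)=\langle x_1,\dots,x_e\rangle$, and choose generators
$f_i=\sum_j b_{ij}x_j$ of $J$. For $0\leq s\leq e$, let
$$\Delta_s=\Delta_s(J,Y)\subset\cO_Y$$
be the ideal generated by the $s\times s$ minors of the matrix $(b_{ij}|_Y)$.
\end{definition}

\begin{remark}\label{nak}
The $x_j$ form a basis of $\cI(Y)/\cI(Y)^2$, so this matrix presents the
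$\cO_Y$-module $Q=\cI(Y)/(J+\cI(Y)^2)$. Thus $\Delta_s$ is the Fitting ideal
$\Fitt_{e-s}(Q)$. In particular it is independent of the choices and is defined
on all of $Y$. We have
$$\cO_Y=\Delta_0\supset\Delta_1\supset\dots\supset\Delta_e.$$
The ideal $\Delta_e$ is trivial at $p\in Y$ if and only if $Q_p=0$. By
Nakayama's lemma, this holds if and only if $J_p=\cI(Y)_p$.
\end{remark}

\begin{lemma}\label{double}
Let $0\leq s<e$, and assume that $\Delta_s=\cO_Y$ and $\Delta_{s+1}\neq0$. Let
$C$ be a permissible center for $(Y,\Delta_{s+1},E|_Y)$.
\begin{enumerate}
\item[(a)] $C$ is permissible for $(W,J,E)$. Denote the transform by
$(W_1,J_1,E_1)$ and the exceptional divisor by $H$.
\item[(b)] The scheme $Z=V(J_1+\cI(H))$ is permissible for $(W_1,J_1,E_1)$.
Denote the transform by $(W_2,J_2,E_2)$.
\item[(c)] The strict transform $Y_2\subset W_2$ of $Y$ is smooth, transversal
to $E_2$ and contained in $V(J_2)$, and $\Delta_s(J_2,Y_2)=\cO_{Y_2}$. Up to an
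empty member of the boundary,
$$\bigl(Y_2,\ \Delta_{s+1}(J_2,Y_2),\ E_2|_{Y_2}\bigr)$$
is the transform of $(Y,\Delta_{s+1},E|_Y)$ with center $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both centers are globally defined, and nothing changes away from $C$. So we may
work near a closed point $p\in C$.

\smallskip
{\em Coordinates.} Some $s\times s$ minor is a unit at $p$, so $s$ of the $f_i$
can replace $s$ of the $x_j$. Thus $\cI(Y)=\langle u,v\rangle$, where
$u=(u_1,\dots,u_s)$ consists of elements of $J$, and $v=(v_1,\dots,v_{e-s})$.
Subtracting combinations of the $u_i$ from the other generators of $J$, we get
\begin{equation}\label{shape}
\cI(Y)=\langle u,v\rangle,\qquad J=\langle u,g_1,\dots,g_l\rangle,\qquad
g_i=\sum_j a_{ij}v_j.
\end{equation}
The matrix of these generators is block diagonal. Its blocks are the identity
of size $s$ and $(a_{ij})$. Hence $\Delta_{s+1}$ is generated by the
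$a_{ij}|_Y$. Since $C\subset V(\Delta_{s+1})$, it follows that
\begin{equation}\label{order}
a_{ij}\in\cI(C),\qquad g_i\in\cI(C)^2.
\end{equation}
Choose coordinates on $Y$ that exhibit $C$ as permissible for $(Y,E|_Y)$. Lift
them to functions $z=(z_1,\dots,z_m)$ on $W$, lifting the equation of each
member of $E|_Y$ to an equation of the corresponding member of $E$. Then
$(u,v,z)$ are coordinates on $W$, the members of $E$ through $p$ are among the
$V(z_j)$, and after renumbering
$$\cI(C)=\langle u,v,z_1,\dots,z_c\rangle,\qquad c\geq1.$$
This proves (a).

\smallskip
{\em The first blowing-up.} Let $t$ be one of these generators of $\cI(C)$, and
consider the chart of $W_1$ on which $\cI(H)=\langle t\rangle$. By
(\ref{order}), each $g_i/t$ is divisible by $t$. So
$$J_1+\cI(H)=\langle u_1/t,\dots,u_s/t,\ t\rangle.$$
If $t$ is one of the $u_i$, this is the unit ideal. Otherwise it is generated by
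some of the coordinates of the chart. The members of $E_1$ that meet the chart
are coordinate hypersurfaces, and $Z\subset V(J_1)$. This proves (b).

\smallskip
{\em The second blowing-up.} The strict transform $Y_1\subset W_1$ of $Y$ is
covered by the charts with $t\in\{z_1,\dots,z_c\}$. Fix one of them. Its
coordinates are $u'=u/t$, $v'=v/t$ and $z'$. Here $z'$ is obtained from $z$ by
dividing $z_1,\dots,z_c$, except $t$ itself, by $t$. The functions
$a'_{ij}=a_{ij}/t$ are regular by (\ref{order}). With
$g'_i=\sum_j a'_{ij}v'_j$ we have
$$\cI(Y_1)=\langle u',v'\rangle,\qquad
J_1=\langle u',tg'_1,\dots,tg'_l\rangle,\qquad \cI(Z)=\langle u',t\rangle.$$
Now blow up $Z$. Since $u'$ vanishes on $Y_1$, the strict transform $Y_2$ lies
in the chart where $t$ is again the exceptional equation. This chart has
coordinates $u''=u'/t$, $v'$, $z'$, and on it
\begin{equation}\label{shape2}
\cI(Y_2)=\langle u'',v'\rangle,\quad
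J_2=\langle u'',g'_1,\dots,g'_l\rangle,\quad g'_i=\sum_j a'_{ij}v'_j.
\end{equation}
(If $s=0$, then $Z=H$, and the second transformation only divides $J_1$ by $t$.)

The strict transform of $H$ misses this chart. The new exceptional divisor is
$V(t)$, and the other members of $E_2$ keep the equations $z'_j$ that they had
on $W_1$. So $Y_2$ is smooth and transversal to $E_2$. The map $Y_1\to Y$ is the
blowing-up of $C$. The map $Y_2\to Y_1$ is the blowing-up of the Cartier divisor
$Z\cap Y_1=H\cap Y_1$, so it is an isomorphism. By the equations just given, it
identifies $E_2|_{Y_2}$ with the transform of $E|_Y$, apart from the empty
member coming from $H$.

Finally, (\ref{shape2}) has the same form as (\ref{shape}). Therefore
$J_2\subset\cI(Y_2)$, the ideal $\Delta_s(J_2,Y_2)$ is trivial, and
$$\Delta_{s+1}(J_2,Y_2)=\langle a'_{ij}|_{Y_2}\rangle
=t^{-1}\Delta_{s+1}(J,Y)\,\cO_{Y_2}.$$
This proves (c).
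\end{proof}

\section{Proof of Lemma \ref{key}}\label{last}

Let $e$ be the codimension of $Y$. We make $\Delta_0,\Delta_1,\dots,\Delta_e$
trivial in turn, by transformations that avoid $U$ and preserve the hypotheses
of the lemma. To begin with, $\Delta_0=\cO_Y$.

Suppose that $\Delta_s=\cO_Y$ for some $s<e$. By Remark \ref{nak}, the ideal
$\Delta_{s+1}\supset\Delta_e$ is trivial on the dense open subset $Y\cap U$ of
$Y$. So $(Y,\Delta_{s+1},E|_Y)$ is a basic object. By Theorem \ref{princ} it has
a resolution, which necessarily avoids $Y\cap U$. Apply Lemma \ref{double} to
the centers of this resolution, one after another. Part (c) ensures that its
hypotheses hold again after each step. We obtain a sequence of transformations
of $(W,J,E)$, twice as long, whose centers lie over $Y\setminus U$. At its end
the strict transform of $Y$ is smooth, transversal to the boundary and contained
in the zero scheme of the transform of $J$, and $\Delta_{s+1}$ is the unit
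ideal.

After $e$ rounds we reach $(W_n,J_n,E_n)$ with $\Delta_e(J_n,Y_n)=\cO_{Y_n}$. By
Remark \ref{nak}, the coherent ideals $J_n$ and $\cI(Y_n)$ agree at every point
of $Y_n$, and hence in a neighborhood of $Y_n$. \qed

\begin{thebibliography}{BM08}

\bibitem[BM97]{BM97} E. Bierstone and P. D. Milman, {\em Canonical
desingularization in characteristic zero by blowing up the maximum strata of a
local invariant}, Invent. Math. {\bf 128} (1997), 207--302.

\bibitem[BM03]{BM03} E. Bierstone and P. D. Milman, {\em Desingularization
algorithms I. Role of exceptional divisors}, Mosc. Math. J. {\bf 3} (2003),
751--805; arXiv:math/0207098.

\bibitem[BM08]{BM08} E. Bierstone and P. D. Milman, {\em Functoriality in
resolution of singularities}, Publ. Res. Inst. Math. Sci. {\bf 44} (2008),
609--639; arXiv:math/0702375.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, {\em N\'eron
Models}, Springer, 1990.

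\bibitem[BV]{BV} A. Bravo and O. Villamayor U., {\em A strong desingularization
theorem}, arXiv:math/0104001.

\bibitem[Eis]{Eis} E. Eisenstein, {\em Generalizations of the restriction
theorem for multiplier ideals}, arXiv:1001.2841.

\bibitem[EV]{EV} S. Encinas and O. Villamayor, {\em A new proof of
desingularization over fields of characteristic zero}, Rev. Mat. Iberoamericana
{\bf 19} (2003), 339--353.

\bibitem[Hir]{Hir} H. Hironaka, {\em Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II}, Ann. of Math. {\bf 79}
(1964), 109--326.

\bibitem[Kol]{Kol} J. Koll\'ar, {\em Lectures on Resolution of Singularities},
Ann. of Math. Studies 166, Princeton University Press, 2007.

\bibitem[Vil]{Vil} O. Villamayor, {\em Constructiveness of Hironaka's
resolution}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 22} (1989), 1--32.

\bibitem[W{\l}]{Wl} J. W{\l}odarczyk, {\em Simple Hironaka resolution in
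characteristic zero}, J. Amer. Math. Soc. {\bf 18} (2005), 779--822;
arXiv:math/0401401.

\end{thebibliography}

\end{document}
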